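\documentclass[a4paper,10pt]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}^{1}}
\newcommand{\pl}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\xis}{\xi_{\sigma}}
\newcommand{\ls}{\lambda_{\sigma}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}

\newtheorem{main}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Prop}{Proposition}

\begin{document}

\title[An elementary proof of periodic homogenization]{An elementary proof of
homogenization\\ for the linear Boltzmann equation\\ in a periodically perforated plane}
\author{Claude}
\date{Autonomous unpublished manuscript}


\keywords{Linear Boltzmann equation, Periodic homogenization, Free path lengths,
Renewal equation}

\begin{abstract}
Let particles of unit speed move in the plane according to a linear Boltzmann
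equation, and be absorbed by discs of radius $\e^2$ centered on the lattice $\e\Z^2$.
Bernard, Caglioti and Golse identified the limit of their distribution function as
$\e\to0^+$, and the exact exponential decay of the limiting mass. We give a short proof
of both results, under the same assumptions and from the same single input, the limit
law of the free path length. An area estimate shows that free flights in two
nonparallel directions have covariance $O(\e)$, and Gronwall's inequality then gives
the homogenization theorem. No velocity averaging lemma, Fourier analysis, boundary
trace or compactness argument is needed. The decay of the mass is obtained by summing
a geometric series, without the renewal theorem. The proof also gives convergence at
every time, and a corrector in $L^1$.
\end{abstract}

\maketitle

\section{Introduction}

A particle flying among many small obstacles may or may not forget its past, depending
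on how the obstacles are laid out. If they form a Poisson process, free path lengths
are exponentially distributed, and the Boltzmann-Grad limit of the Lorentz gas is a
linear Boltzmann equation, as shown by Gallavotti \cite{Gallavotti}. If they form a
lattice, the distribution of free path lengths has an algebraic tail \cite{BGW,CG03}.
Its limit was computed in the plane by Boca and Zaharescu \cite{BZ}, and shown to exist
in every dimension by Marklof and Str\"ombergsson \cite{MS10}. The limiting dynamics
then becomes Markovian only after new variables are added to position and velocity
\cite{CG08,MS11}.

Bernard, Caglioti and Golse \cite{BCG} found the same effect in a model where the
obstacles are absorbing holes and the changes of direction occur at random times. In
the limit, each flight of length $s$ is survived with a probability $p(s)$,
independently of the other flights. The homogenized equation therefore involves the
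time $s$ elapsed since the last change of direction.

The difficulty is this independence, since all flights take place in one and the same
lattice. In \cite{BCG} it is obtained by compactness. The solution, extended by zero in
the holes, satisfies a transport equation whose source contains a measure carried by
the boundaries of the holes. A velocity averaging lemma, of the kind originating in
\cite{GLPS}, makes the scattering term strongly compact, and the limit points are
identified in the extended phase space. A separate tightness argument gives the
convergence of the mass, and the renewal theorem \cite{Feller} gives its behavior for
large times. Golse's review \cite{Golse12} offers another proof of exponential decay,
based on a priori estimates for the homogenized equation. We know of no published proof
of the homogenization theorem itself along different lines. This suggests the following

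\smallskip
\noindent
\textbf{Problem.} Deduce the results of \cite{BCG} from the limit law of a single free
path, using nothing beyond Lebesgue integration.

\smallskip
Our solution rests on one remark. Sliding a segment along its own direction by a
distance $O(\e)$ rarely changes whether it meets a hole. Two nonparallel segments can be
put in any relative position modulo $\e\Z^2$ by sliding each of them in this way. Hence
the events that they avoid the holes are almost independent (Lemma \ref{L-cov}). It
follows that the scattering operator destroys the oscillations created by the holes
(Proposition \ref{P-key}), and the exact and homogenized solutions can be compared
directly by Gronwall's inequality.

The ideas involved have antecedents. Lemma \ref{L-cov} is an elementary case of the
principle behind the compensated compactness of Murat and Tartar \cite{Tartar}:
functions that vary slowly in transversal directions do not correlate. Working with
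pairs of velocities in physical space is in the spirit of the approach of Jabin and Vega
to averaging lemmas \cite{JV}. Proposition \ref{P-key} could also be deduced from the
limit law for a \emph{fixed} starting point \cite[Theorem 1.1]{MS10}, proved there with
Ratner's theorem; we use only the law averaged over the starting point. Finally, Lemma
\ref{L-renewal}, which replaces the renewal theorem, is Doeblin's minorization argument
written as a convolution identity; see \cite[\S5]{Gabriel} for that argument in the
setting of the renewal equation.

\section{The model}

For $0<\e<\frac12$, the particles move in the perforated plane
$$
Z_\e:=\{x\in\R^2\,|\,\mathrm{dist}(x,\e\Z^2)>\e^2\}
$$
with velocities in the unit circle $\Sp$, equipped with arc length. Their distribution
function $f_\e(t,x,v)$ solves
$$
(\Xi_\e)\quad\left\{
\begin{array}{ll}
\pl_tf_\e+v\cdot\nabla_xf_\e+\s(f_\e-Kf_\e)=0,& t>0,\ x\in Z_\e,\\[3pt]
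f_\e(t,x,v)=0,& t>0,\ x\in\pl Z_\e,\ v\cdot n_x>0,\\[3pt]
f_\e(0,x,v)=f^{in}(x,v),& x\in Z_\e.
\end{array}\right.
$$
Here $\s>0$ is a constant, $n_x$ is the unit normal pointing into $Z_\e$, and
$$
K\phi(v):=\tfrac1{2\pi}\int_{\Sp}k(v,w)\phi(w)\,dw .
$$
The assumptions are those of \cite{BCG}:
\begin{equation}\label{hyp}
\begin{gathered}
k\in L^2(\Sp\times\Sp),\qquad k(v,w)=k(w,v)\ge0,\qquad K1=1,\\
0\le f^{in}\in L^1(\R^2\times\Sp)\cap L^\infty(\R^2\times\Sp).
\end{gathered}
\end{equation}
We always extend $f_\e$ by $0$ in the holes. We write $\|\cdot\|_1$ and
$\|\cdot\|_\infty$ for the norms of $L^1(\R^2\times\Sp)$ and $L^\infty(\R^2\times\Sp)$,
and we set $S_t\phi(x,v):=\phi(x-tv,v)$. The operators $K$ and $S_t$ preserve positivity
and the integral over $\R^2\times\Sp$, and they increase neither norm.

The holes enter the problem only through the function
$$
\chi_\e(s,x,v):=\left\{
\begin{array}{ll}
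1&\hbox{if the segment $[x-sv,x]$ is contained in $Z_\e$},\\
0&\hbox{otherwise}.
\end{array}\right.
$$
Indeed, solutions are understood in the mild sense, that is, after integration along
characteristics. For $(\Xi_\e)$ this means that $f_\e$ is bounded on bounded time
intervals and solves the Duhamel equation
\begin{equation}\label{Duh}
g(t)=e^{-\s t}\theta(t)S_tf^{in}+\int_0^t\s e^{-\s s}\theta(s)S_sKg(t-s)\,ds
\end{equation}
with the weight $\theta=\chi_\e$. Here and below the variables $(x,v)$ are omitted when
possible, and $\theta(s)$ acts by multiplication.

\section{The main results}

We begin with the known facts on free path lengths. Let $\av{\cdot}$ denote the mean
value of an $\e\Z^2$-periodic function of $x$ over the cell
$Y_\e:=[-\frac\e2,\frac\e2]^2$. There is a nonincreasing $C^1$ function
$p:\R_+\to(0,1]$ such that, for every $s\ge0$ and every arc $I\subset\Sp$,
\begin{equation}\label{FP}
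\int_I\av{\chi_\e(s,\cdot,v)}dv\to p(s)|I|\qquad\hbox{as }\e\to0^+,
\end{equation}
and
\begin{equation}\label{pprop}
p(s)=1-2s+\tfrac{12}{\pi^2}s^2\ \hbox{ for }0\le s\le\tfrac12,\qquad
p(s)\sim\frac1{\pi^2s}\ \hbox{ as }s\to+\infty .
\end{equation}
For $I=\Sp$ this is \cite[Theorem 1]{BZ} and the formulas following it, with
$p(s)=\mathbb{P}(2s)$ in the notation used there. For a general arc, apply
\cite[Theorem 1.2]{MS10} to the uniform measure on $[0,1]^2\times(-I)$. The limit
(\ref{FP}) defines the coefficient of the homogenized equation, and it is the starting
point of \cite{BCG} as well. It concerns one straight flight from a uniformly
distributed point. No other result from the literature is used below.

With $t\wedge s:=\min(t,s)$, the homogenized problem for $F(t,s,x,v)$, where $t,s>0$
and $(x,v)\in\R^2\times\Sp$, reads
$$
(\Sigma)\quad\left\{
\begin{array}{l}
\pl_tF+v\cdot\nabla_xF+\pl_sF=-\s F+\dfrac{\dot p}{p}(t\wedge s)F,\\[8pt]
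F(t,0,x,v)=\s\displaystyle\int_0^{\infty}KF(t,s,x,v)\,ds,\\[10pt]
F(0,s,x,v)=\s e^{-\s s}f^{in}(x,v).
\end{array}\right.
$$

\begin{main}\label{T1}
Assume (\ref{hyp}). The problem $(\Sigma)$ has a unique mild solution $F$, and
$$
f_\e\rightharpoonup f:=\int_0^{\infty}F\,ds
$$
in $L^\infty(\R_+\times\R^2\times\Sp)$ weak-$*$ as $\e\to0^+$. Moreover
$f_\e(t)\rightharpoonup f(t)$ weakly in $L^1(\R^2\times\Sp)$ for every $t\ge0$.
\end{main}

The second result describes the mass. Set
$$
M(t):=\tfrac1{2\pi}\iint_{\R^2\times\Sp}f(t,x,v)\,dxdv,\qquad
M_0:=\tfrac1{2\pi}\|f^{in}\|_1,\qquad\kappa(t):=\s e^{-\s t}p(t).
$$
For functions on $\R_+$ we write $a*b(t):=\int_0^ta(s)b(t-s)ds$, and $a^{*n}$ is the
$n$-th convolution power of $a$.

\begin{main}\label{T2}
Assume (\ref{hyp}), and exclude the trivial case $M_0=0$. Then
\begin{enumerate}
\item as $\e\to0^+$, for every $t\ge0$ and in $L^1_{loc}(\R_+)$,
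$$
\tfrac1{2\pi}\iint_{Z_\e\times\Sp}f_\e(t,x,v)\,dxdv\to M(t);
$$
\item one has $M=\dfrac{M_0}{\s}\displaystyle\sum_{n\ge1}\kappa^{*n}$;
\item there is $\xis\in(-\s,0)$, depending only on $\s$, such that
$M(t)\sim C_\s e^{\xis t}$ as $t\to+\infty$, where
$$
C_\s:=\frac{M_0}{\s^2\displaystyle\int_0^\infty tp(t)e^{-(\s+\xis)t}dt};
$$
\item $\xis\sim-\s$ as $\s\to0^+$, and $\xis\to-2$ as $\s\to+\infty$.
\end{enumerate}
\end{main}

These are Theorems 1 and 2 of \cite{BCG}, with convergence at every time added. In the
arXiv version of \cite{BCG}, the constant $C_\s$ is printed with $\s$ in place of
$\s^2$. This is a misprint: the limit computed in the proof given there leads to the
value above.

Theorem \ref{T1} is proved in section 4, and Theorem \ref{T2} in section 5.

\section{The homogenized kinetic equation}

\subsection{One integral equation for both problems}

\begin{Lemma}\label{L-Duh}
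For each Borel function $\theta:\R_+\times\R^2\times\Sp\to[0,1]$, equation (\ref{Duh})
has a unique solution $g$ that is bounded on bounded time intervals. It is nonnegative,
and $\|g(t)\|_j\le\|f^{in}\|_j$ for $j\in\{1,\infty\}$ and all $t\ge0$.
\end{Lemma}

As usual, the right hand side of (\ref{Duh}) serves to define $g(t)$ for every $t$,
and not only for almost every $t$.

\begin{proof}
The Picard iterates starting from $0$ form a nondecreasing sequence. They satisfy both
bounds by induction, because $e^{-\s t}+\int_0^t\s e^{-\s s}ds=1$. By monotone
convergence, their limit is a solution with the same bounds. The difference $\delta$ of
two solutions satisfies $\|\delta(t)\|_\infty\le\s\int_0^t\|\delta(s)\|_\infty ds$, and
so vanishes by Gronwall's inequality.
\end{proof}

The choice $\theta=\chi_\e$ gives $f_\e$. The choice $\theta=p$ solves $(\Sigma)$, as we
now check. The first equation of $(\Sigma)$ says that $e^{\s s}F/p(t\wedge s)$ is
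constant along the lines $\tau\mapsto(t+\tau,s+\tau,x+\tau v,v)$. Follow such a line
back to $t=0$ or to $s=0$. A mild solution of $(\Sigma)$ is thus a function $F$, with
$\int_0^\infty|F|ds$ bounded on bounded time intervals, such that
\begin{equation}\label{FG}
F(t,s)=p(t\wedge s)G(t,s),\qquad
G(t,s):=\s e^{-\s s}\left\{
\begin{array}{ll}
S_tf^{in}&\hbox{if }s>t,\\[2pt]
S_sKf(t-s)&\hbox{if }s<t,
\end{array}\right.
\end{equation}
where $f=\int_0^\infty Fds$. Integrating (\ref{FG}) in $s$ shows that $f$ solves
(\ref{Duh}) with $\theta=p$. Conversely, if $f$ is the solution of that equation, the
function $F\ge0$ defined by (\ref{FG}) satisfies $\int_0^\infty Fds=f$. By Lemma
\ref{L-Duh}, $(\Sigma)$ has therefore exactly one mild solution, and
\begin{equation}\label{Gbound}
\|G(t,s)\|_1\le\s e^{-\s s}\|f^{in}\|_1 .
\end{equation}

\subsection{Free flights in two directions}

In this subsection $s\ge0$ is fixed, and we abbreviate $\chi_v(x):=\chi_\e(s,x,v)$.

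\begin{Lemma}\label{L-cov}
For all $v,w\in\Sp$ with $w\ne\pm v$,
$$
\big|\av{\chi_v\chi_w}-\av{\chi_v}\av{\chi_w}\big|\le\frac{8\e}{|\det(v,w)|}.
$$
\end{Lemma}

\begin{proof}
The function $\chi_v$ vanishes exactly on $\Omega+\e\Z^2$, where $\Omega$ is the set of
points at distance at most $\e^2$ from the segment $[0,sv]$. The lines parallel to $v$
that meet $\Omega$ fill a strip of width $2\e^2$, and each of them meets $\Omega$ in an
interval. Hence, for $\alpha\in\R$, the symmetric difference $E$ of $\Omega$ and
$\Omega-\alpha v$ has area at most $2\e^2\cdot2|\alpha|$. Now $\chi_v(\cdot+\alpha v)$
and $\chi_v$ agree outside $E+\e\Z^2$, and the part of this set lying in $Y_\e$ has area
at most $|E|$. Since $|Y_\e|=\e^2$, we obtain
\begin{equation}\label{slide}
\av{|\chi_v(\cdot+\alpha v)-\chi_v|}\le4|\alpha| .
\end{equation}

Write $z\in Y_\e$ as $z=\alpha v+\beta w$. By Cramer's rule, $|\alpha|$ and $|\beta|$
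are at most $\e/|\det(v,w)|$. The mean value is invariant under translations, so that
$$
\av{\chi_v(\cdot+z)\chi_w}=\av{\chi_v(\cdot+\alpha v)\,\chi_w(\cdot-\beta w)} .
$$
Both factors take their values in $\{0,1\}$. Applying (\ref{slide}) to each of them gives
$$
\big|\av{\chi_v(\cdot+z)\chi_w}-\av{\chi_v\chi_w}\big|
\le4|\alpha|+4|\beta|\le\frac{8\e}{|\det(v,w)|}.
$$
It remains to average over $z\in Y_\e$, which turns $\av{\chi_v(\cdot+z)\chi_w}$ into
$\av{\chi_v}\av{\chi_w}$.
\end{proof}

\begin{Prop}\label{P-key}
Let $d_\e:=\chi_\e(s)-p(s)$. For each $\phi\in L^1(\R^2\times\Sp)$, as $\e\to0^+$,
$$
d_\e\phi\rightharpoonup0\ \hbox{ weakly in }L^1(\R^2\times\Sp),
\qquad\hbox{and}\qquad\|K(d_\e\phi)\|_1\to0 .
$$
\end{Prop}

\begin{proof}
We first show that
\begin{equation}\label{N}
N_\e(\phi):=\int_{\R^2}\left|\int_{\Sp}d_\e(x,v)\phi(x,v)\,dv\right|dx\to0 .
\end{equation}
Since $N_\e$ is a seminorm and $N_\e(\phi)\le\|\phi\|_1$, we may assume by density that
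$\phi=\ind_{B\times I}$, where $I$ is an arc and $B$ is a square with sides parallel to
the axes, of length $\ell$. Consider the periodic function $X_\e:=\int_I\chi_v\,dv$. Its
mean value tends to $p(s)|I|$ by (\ref{FP}). Its variance
$$
\av{X_\e^2}-\av{X_\e}^2
=\iint_{I\times I}\big(\av{\chi_v\chi_w}-\av{\chi_v}\av{\chi_w}\big)\,dvdw
$$
tends to $0$ by Lemma \ref{L-cov} and dominated convergence, the integrand being bounded
by $1$ in absolute value. Covering $B$ with translates of $Y_\e$, we conclude that
$$
N_\e(\ind_{B\times I})=\int_B\big|X_\e-p(s)|I|\big|\,dx
\le(\ell+1)^2\av{\big|X_\e-p(s)|I|\big|}\to0 .
$$
This proves (\ref{N}).

For $\zeta\in L^\infty(\R^2\times\Sp)$ one has
$|\iint d_\e\phi\zeta\,dxdv|\le N_\e(\phi\zeta)$, which gives the weak convergence. Next,
set $\phi_v(x,w):=\frac1{2\pi}k(v,w)\phi(x,w)$. Then
$$
\|K(d_\e\phi)\|_1=\int_{\Sp}N_\e(\phi_v)\,dv,\qquad
N_\e(\phi_v)\le\|\phi_v\|_1,\qquad\int_{\Sp}\|\phi_v\|_1\,dv=\|\phi\|_1 ,
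$$
so that $\|K(d_\e\phi)\|_1\to0$ by (\ref{N}) and dominated convergence.
\end{proof}

\subsection{Proof of the homogenization theorem}

Subtracting the equations (\ref{Duh}) satisfied by $f_\e$ and by $f$, we find
$f_\e-f=r_\e+u_\e$, with
$$
\begin{aligned}
r_\e(t)&:=\int_0^\infty\big(\chi_\e(t\wedge s)-p(t\wedge s)\big)G(t,s)\,ds,\\
u_\e(t)&:=\int_0^t\s e^{-\s s}\chi_\e(s)S_sK(f_\e-f)(t-s)\,ds .
\end{aligned}
$$
The function $G$, defined in (\ref{FG}), does not depend on $\e$. We apply Proposition
\ref{P-key} to $\phi=G(t,s)$ and integrate in $s$, using (\ref{Gbound}) and dominated
convergence. This shows that, for every $t\ge0$,
\begin{equation}\label{r}
r_\e(t)\rightharpoonup0\ \hbox{ weakly in }L^1(\R^2\times\Sp),
\qquad\|Kr_\e(t)\|_1\to0 .
\end{equation}
Besides, $\|Kr_\e(t)\|_1\le\|f^{in}\|_1$ and $\|u_\e(t)\|_1\le2\|f^{in}\|_1$.

Inserting $f_\e-f=r_\e+u_\e$ in the definition of $u_\e$ gives
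$$
\|u_\e(t)\|_1\le\s\int_0^t\big(\|Kr_\e(\tau)\|_1+\|u_\e(\tau)\|_1\big)\,d\tau .
$$
By Gronwall's inequality, (\ref{r}) and dominated convergence,
\begin{equation}\label{u}
\|u_\e(t)\|_1\le\s e^{\s t}\int_0^t\|Kr_\e(\tau)\|_1\,d\tau\to0 .
\end{equation}
Together, (\ref{r}) and (\ref{u}) show that $f_\e(t)\rightharpoonup f(t)$ weakly in
$L^1(\R^2\times\Sp)$ for every $t\ge0$.

Finally, $|f_\e-f|\le\|f^{in}\|_\infty$ by Lemma \ref{L-Duh}. Hence
$\iiint(f_\e-f)\zeta\,dtdxdv\to0$ for each bounded
$\zeta\in L^1(\R_+\times\R^2\times\Sp)$, by dominated convergence in $t$, and then for
each integrable $\zeta$ by density. Theorem \ref{T1} is proved. \hfill$\Box$

\section{Asymptotic behavior of the total mass}

\subsection{The limiting mass and its integral equation}

Testing the weak convergence of $f_\e(t)$ against the constant function $1$ gives
statement (1) of Theorem \ref{T2} for every $t$. All the masses involved lie in
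$[0,M_0]$, so the convergence also holds in $L^1_{loc}(\R_+)$.

Integrating (\ref{Duh}), with $\theta=p$, over $\R^2\times\Sp$ gives
\begin{equation}\label{Meq}
M=\frac{M_0}\s\,\kappa+\kappa*M .
\end{equation}
Since $p\le1$ and $p\not\equiv1$, one has $\int_0^\infty\kappa<1$. Statement (2) follows
by iterating (\ref{Meq}), because
$0\le\kappa^{*n}*M\le M_0(\int_0^\infty\kappa)^n\to0$.

\subsection{The renewal equation}

The monotonicity of $p$ allows us to do without the renewal theorem, thanks to the next
lemma.

\begin{Lemma}\label{L-renewal}
Let $q$ be a probability density on $\R_+$ such that $e^{\la t}q(t)$ is bounded and
nonincreasing for some $\la>0$, and let $\mu:=\int_0^\infty tq(t)dt$. If $\psi$ is
locally bounded on $\R_+$ and $\psi=q+q*\psi$, then $\psi(t)\to1/\mu$ as $t\to+\infty$.
\end{Lemma}

\begin{proof}
Let $Q(t):=\int_t^\infty q$, so that $Q=1-1*q$ and $\int_0^\infty Q=\mu$. Then
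$$
Q*\psi=1*(\psi-q*\psi)=1*q=1-Q .
$$
Set $h:=q-\la Q$. Substituting $q=h+\la Q$ in the equation for $\psi$ and using
$Q+Q*\psi=1$, we obtain
\begin{equation}\label{defective}
\psi=(\la+h)+h*\psi .
\end{equation}
The monotonicity assumption gives $Q(t)\le q(t)\int_0^\infty e^{-\la s}ds=q(t)/\la$.
Thus $0\le h\le q$; in particular $h$ is bounded and tends to $0$ at infinity. Moreover
$\int_0^\infty h=1-\la\mu<1$, so that $h^{*n}*\psi\to0$ pointwise. Iterating
(\ref{defective}) therefore yields
$$
\psi=(\la+h)+H*(\la+h),\qquad H:=\sum_{n\ge1}h^{*n},\qquad
1+\int_0^\infty H=\frac1{\la\mu}.
$$
By dominated convergence, $\psi(t)\to\la(1+\int_0^\infty H)=1/\mu$.
\end{proof}

The exponent $\xis$ is chosen as in \cite{BCG}. The function
$L(\la):=\int_0^\infty e^{-\la t}p(t)dt$ is positive, continuous and strictly decreasing
on $(0,+\infty)$. It tends to $+\infty$ as $\la\to0^+$, since $p$ is not integrable by
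(\ref{pprop}), while $\s L(\s)=\int_0^\infty\kappa<1$. Hence there is a unique
$\ls\in(0,\s)$ with $\s L(\ls)=1$. We set $\xis:=\ls-\s\in(-\s,0)$.

Multiplying (\ref{Meq}) by $\s e^{-\xis t}/M_0$ shows that
$$
\psi(t):=\frac{\s}{M_0}e^{-\xis t}M(t)\qquad\hbox{and}\qquad q(t):=\s e^{-\ls t}p(t)
$$
satisfy the assumptions of Lemma \ref{L-renewal} with $\la=\ls$. Consequently
$e^{-\xis t}M(t)\to M_0/(\s\mu)=C_\s$, which is statement (3).

\subsection{The two limiting cases for $\xis$}

As in \cite{BCG}, we rewrite the relation $\s L(\ls)=1$ in the form
\begin{equation}\label{ratio}
\frac{\ls}{\s}=\int_0^\infty e^{-z}p(z/\ls)\,dz .
\end{equation}
If $\s\to0^+$, then $\ls\to0^+$. Since $p$ vanishes at infinity, (\ref{ratio}) gives
$\ls/\s\to0$ by dominated convergence. In other words, $\xis\sim-\s$.

If $\s\to+\infty$, then $L(\ls)=1/\s\to0$, so that $\ls\to+\infty$, and (\ref{ratio})
gives $\ls/\s\to1$. By (\ref{pprop}) one has $0\le1-p(t)\le2t$ for all $t\ge0$. Using
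(\ref{ratio}) and dominated convergence once more, we find
$$
\xis=\frac{\s}{\ls}\int_0^\infty e^{-z}\,\ls\big(p(z/\ls)-1\big)\,dz
\to\dot p(0)\int_0^\infty ze^{-z}dz=-2 .
$$
This proves statement (4), and completes the proof of Theorem \ref{T2}. \hfill$\Box$

\section{Final remarks and open problems}

The proof also identifies the oscillating part of $f_\e$. Estimate (\ref{u}) says that
$$
\left\|f_\e(t)-\int_0^\infty\frac{\chi_\e(t\wedge s)}{p(t\wedge s)}\,F(t,s)\,ds\right\|_1\to0
\qquad\hbox{as }\e\to0^+,
$$
uniformly on bounded time intervals. Thus, up to an error that is small in norm, only
the last flight of a particle records the position of the holes. Notice also that the
symmetry and square integrability of $k$ were not really needed. It is enough that
$k\ge0$ have mean value $1$ in each variable separately.

Lemma \ref{L-cov} is specific to the plane, where two directions generate all
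translations. The comparison argument of section 4.3 works in any dimension once
Proposition \ref{P-key} is available. One may ask for an equally direct derivation of
that proposition from the averaged law (\ref{FP}) in dimension three and higher.

Finally, Theorem \ref{T2} lets $\e\to0^+$ first and $t\to+\infty$ afterwards. Because of
the factor $e^{\s t}$ in (\ref{u}), our argument does not tell whether the decay rate of
the mass at fixed $\e$ converges to $\xis$.

\end{document}
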